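\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathtt m}
\newcommand{\redd}{\rightrightarrows}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\Lim}{\mathtt{Lim}}
\newcommand{\ULD}{\ensuremath{\mathtt{ULD}}}
\newcommand{\UN}{\ensuremath{\mathtt{UN}^\infty}}
\newcommand{\SN}{\ensuremath{\mathtt{SN}^\infty}}
\newcommand{\AST}{\ensuremath{\mathtt{AST}}}
\newcommand{\Sys}{\mathcal S}
\newcommand{\Rules}{\mathcal R}
\newcommand{\Core}{\mathcal C}

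\title{Probabilistic Multiset Rewriting:\\ Deciding Uniqueness of the Result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The result of a probabilistic computation is a limit distribution, and it may depend on the order in which rules are applied. We prove that independence from this order is \emph{decidable} for probabilistic multiset rewriting (probabilistic Petri nets) in any dimension, provided that no combination of rules has zero expected effect. Termination is not assumed. The stronger property of \emph{Random Descent} is decidable with no proviso at all. In contrast, the two properties whose conjunction is order independence are each undecidable. The proof rests on a local criterion in which joinability is replaced by an approximate linear identity. Cartan's Theorem~B shows that a finite form of the criterion is complete.
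\end{abstract}

\section{Introduction}

\emph{Rewriting Theory} can often settle with a finite test whether a computation has a well-defined result. For a finite terminating system, one normalizes both sides of each critical pair and compares the outcomes~\cite{KB70}. For multiset rewriting, confluence is decidable even without termination~\cite{VRL01}.

\emph{Probabilistic Rewriting} has no comparable test. A rule now produces a distribution, and the result of a computation is reached only in the limit. Faggian~\cite{Fag22} isolated the properties that make this result well defined. She showed that the obvious asymptotic version of Newman's Lemma is false, and asked for local conditions that guarantee uniqueness. Her Random Descent method provides such conditions. They are sufficient rather than necessary, and they speak of infinite reductions from infinitely many elements. This leaves the question that a user of the theory faces:
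\begin{center}
\emph{Given the rules, can we decide whether the result is unique?}
\end{center}

\paragraph{Content and contributions.}
We study this question for \emph{probabilistic vector addition systems} (PVAS), that is, finite probabilistic multiset rewrite systems with control states. They have infinitely many elements and any number of unbounded counters. We call a set of rules \emph{unbalanced} if no non-trivial non-negative combination of them has expected effect zero. This is a linear programming condition. It holds, for instance, if there is a linear ranking supermartingale, or if some counter records the number of steps.

\subparagraph{Decidability.} In Section~\ref{sec:decide} we prove the following.
\begin{itemize}
\item For unbalanced PVAS, it is decidable whether, from each element, all rewrite sequences have the same limit distribution (\ULD).
\item For \emph{all} PVAS, it is decidable whether, from each element, all rewrite sequences have the same distribution of normal forms at each time ($\nf$-Random Descent).
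\item Existence of a greatest limit (\UN) is decidable for any system obtained from an unbalanced, almost surely terminating one by adding arbitrary rules that keep the normal forms. It is also decidable for almost surely terminating systems that conserve the number of tokens.
\end{itemize}

\subparagraph{A finite local test.} The main tool is a criterion for arbitrary probabilistic rewrite systems with a contracting strategy (Section~\ref{sec:criterion}). For PVAS it can be witnessed by finitely many identities and inequalities between rational numbers. We prove that this finite form is \emph{necessary and sufficient} (Section~\ref{sec:cert}).

\subparagraph{Undecidability.} Property \ULD\ is the conjunction of \UN\ with \SN, which says that all sequences terminate with the same probability. In Section~\ref{sec:undec} we show that \emph{each conjunct alone is undecidable} for unbalanced systems with three counters. Random Descent also becomes undecidable when only the probability of termination is observed.

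\medskip\noindent
We do not decide \ULD\ for every PVAS. Systems with zero drift and unbounded counters, such as those built on a fair random walk, remain open in general. We also give no complexity bound.

\subsection{Motivations and Background}

\paragraph{Multiset rewriting.} Reaction networks, population protocols and stochastic sandpiles all rewrite multisets by random local rules, while a scheduler chooses which rule fires. For sandpiles, independence from the scheduler is called the \emph{abelian property}, and it is what makes the model tractable~\cite{BL16}. It is usually proved by showing that any two steps commute. The results below also apply when steps do not commute and agree only in the limit.

\paragraph{Why critical pairs do not suffice.} The classical test meets two obstacles. The first is that it is unsound.

\begin{exa}[From~\cite{Fag22}]\label{ex:newman}
Take the rules $a\to\{a^{1/2},\mathtt T^{1/2}\}$ and $a\to\{a^{1/2},\mathtt F^{1/2}\}$. Every sequence terminates with probability $1$. Both reducts of $a$ can be driven to the limit $\{\mathtt T^{1/2},\mathtt F^{1/2}\}$. Yet $a$ has both $\{\mathtt T^1\}$ and $\{\mathtt F^1\}$ as limits.
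\end{exa}

One can repair soundness by fixing a single strategy and asking that every step preserve the limit \emph{under that strategy}. The second obstacle is that this is not effective. Already for one given step of a PVAS, the question is undecidable (Remark~\ref{rem:single}). What we show is that it becomes decidable when it is asked of \emph{all steps at once}.

\paragraph{Cycles in place of valleys.} A valley that closes a peak is a linear combination of steps whose total effect is zero. We admit all such combinations, with coefficients of either sign, and call them \emph{cycles}. We ask each step to equal a cycle plus steps of the chosen strategy, up to a remainder that is lighter than the step itself. The cycle must be exact, but the remainder leaves room for approximation. This room lets us replace an infinite reduction by a finite identity.

\subsection{Related work}

We use the framework of~\cite{Fag22}, whose multidistributions come from~\cite{ALY20}. Property \ULD\ is due to D\'iaz-Caro and Mart\'inez~\cite{DM18}, who derive it from confluence under almost sure termination, and prove Newman's Lemma under finitary termination. Faggian and Guerrieri~\cite{FG22} obtain uniqueness from normalizing strategies. These works give proof methods rather than decision procedures. For ordinary rewriting, decreasing diagrams form a complete local method~\cite{EIR26}, which again is not an algorithm. For probabilistic vector addition systems, decision procedures are known for fast termination~\cite{BCKNV19}. We know of none for uniqueness of the output distribution.

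Our cycles are the syzygies of commutative algebra. Testing uniqueness of normal forms by lifting syzygies is Buchberger's idea~\cite{Buc65}. Division by convergent iteration in a weighted $\ell^1$ norm goes back to Grauert and Hironaka (see~\cite{Gra72}), and Chenavier~\cite{Che20} presents standard bases of formal series as a rewriting theory. Our corollary on Random Descent is close to a standard basis test in the sense of Mora~\cite{Mor82}. In those theories the leading terms are selected by a monomial order. Here no such order exists in general, because a rule may increase every counter and only its \emph{average} effect is controlled.

The undecidability proof makes incorrect simulations of a counter machine indistinguishable in two copies of a system, following an idea of Jan\v{c}ar~\cite{Jan95}.

\section{Probabilistic Rewrite Systems}\label{sec:pars}

\subsection{Basics on PARS}

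A \emph{probabilistic abstract rewrite system} (PARS) has a countable set $A$ of \emph{elements} and a set $E$ of \emph{steps}. A step $e$ has a source $\src(e)\in A$ and a target $\tgt(e)$, which is a finitely supported probability distribution on $A$. An element that is the source of no step is a \emph{normal form}. The other elements are \emph{reducible}.

A \emph{multidistribution} is a finite multiset $\m=[p_ia_i\mid i\in I]$ with $p_i>0$ and $\sum_i p_i\le1$. We write $\overline\m=\sum_i p_ia_i$ for the associated function on $A$, and $\nf(\m)$ for its restriction to normal forms. We write $\m\redd\m'$ if $\m'$ is obtained as follows. Normal entries are kept. For each reducible entry $p_ia_i$, a step with source $a_i$ is chosen, and the entry is replaced by the target of that step scaled by $p_i$.

Along a rewrite sequence $\m_0\redd\m_1\redd\cdots$ the functions $\nf(\m_k)$ increase. Their pointwise supremum is the \emph{limit} of the sequence. We write $\Lim(\m)$ for the set of limits of sequences from $\m$, and $\Lim(a)$ for $\Lim([1a])$. The \emph{mass} of $\beta$ is $|\beta|=\sum_a\beta(a)$.

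\begin{defi}[Uniqueness properties~\cite{DM18,Fag22}]
A PARS satisfies each of the following if the stated condition holds for every $\m$.
\begin{itemize}
\item \ULD: $\Lim(\m)$ has exactly one element.
\item \UN: $\Lim(\m)$ has a greatest element.
\item \SN: all elements of $\Lim(\m)$ have the same mass.
\item $\nf$-RD (Random Descent): for each $k$, $\nf(\m_k)$ is the same for all sequences from $\m$.
\item $|\nf|$-RD: for each $k$, $|\nf(\m_k)|$ is the same for all sequences from $\m$.
\end{itemize}
It is \emph{almost surely terminating} (\AST) if all limits of all elements have mass~$1$.
\end{defi}

\begin{fact}
Each of the five properties holds as soon as it holds for all $\m=[1a]$. Moreover, \ULD\ is the conjunction of \UN\ and \SN.
\end{fact}

Indeed, the entries of a multidistribution are rewritten independently, and two comparable distributions with the same mass are equal.

\subsection{Vector addition systems}

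Fix a finite set $Q$ of control states and a dimension $n$, and let $A=Q\times\N^n$. For $c\in\N^n$ we write $(q,m)+c=(q,m+c)$, and we extend this translation to distributions.

\begin{defi}[PVAS]
A \emph{probabilistic vector addition system} $\Sys$ is a finite list $\Rules$ of rules $\rho:\ell_\rho\to\beta_\rho$. Here $\ell_\rho\in A$, and $\beta_\rho$ is a finitely supported distribution on $A$ with rational values. The steps are the pairs $(\rho,c)$ with $c\in\N^n$, where
\[
\src(\rho,c)=\ell_\rho+c,\qquad \tgt(\rho,c)=\beta_\rho+c .
\]
\end{defi}

When $Q$ is a singleton, this is rewriting of multisets over $n$ kinds of token. The properties above are always required of \emph{all} elements, as in the classical confluence problem.

View $(q,m)$ as the vector $(\mathbf 1_q,m)\in\R^Q\times\R^n$. The \emph{drift} $d_\rho$ of a rule is the mean of $\beta_\rho$ minus $\ell_\rho$.

\begin{defi}[Unbalanced rules, cores]
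A set $\Core\subseteq\Rules$ is \emph{unbalanced} if the only $y\ge0$ with $\sum_{\rho\in\Core}y_\rho d_\rho=0$ is $y=0$. It is a \emph{core} if some rule of $\Core$ applies to every reducible element. We call $\Sys$ unbalanced if $\Rules$ is.
\end{defi}

\section{A Local Criterion for Uniqueness}\label{sec:criterion}

In this section we work with an arbitrary PARS.

\subsection{Weights and flows}

A \emph{weight} is a function $\omega:A\to(0,\infty)$. It defines norms on real functions $\varphi$ on $A$ and $z$ on $E$:
\[
\|\varphi\|=\sum_{a}|\varphi(a)|\,\omega(a),\qquad
\|z\|=\sum_{e}|z(e)|\,\omega(\src(e)).
\]
The functions of finite norm form two Banach spaces. We call the members of the second one \emph{flows}, and we identify each element or step with its indicator function. A linear map $X$ given on these indicators, with $\|Xv\|\le C\|v\|$ for each indicator $v$, extends uniquely to a bounded operator. Its norm is the least such $C$.

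A \emph{strategy} $\sigma$ assigns to each reducible $a$ a step $\sigma(a)$ with source $a$. A \emph{$\sigma$-flow} is a flow supported on the steps $\sigma(a)$.

\begin{defi}[Contracting strategy]
A strategy $\sigma$ is \emph{contracting} for $\omega$ if there are $\kappa<1$ and $\lambda<\infty$ such that, for all reducible $a$ and all steps $e$,
\[
\|\tgt(\sigma(a))\|\le\kappa\,\omega(a),\qquad \|\tgt(e)\|\le\lambda\,\omega(\src(e)).
\]
\end{defi}

The weight need not be bounded away from zero, so a contracting strategy need not terminate almost surely.

Fix such $\sigma$ and $\omega$. The \emph{boundary} operator $\partial e=\src(e)-\tgt(e)$ has norm at most $1+\lambda$. A \emph{cycle} is a flow $z$ with $\partial z=0$. Define three more operators by
\[
\begin{array}{llll}
Na=a, & Pa=0, & Sa=0 & \text{if $a$ is normal},\\
Na=0, & Pa=\tgt(\sigma(a)), & Sa=\sigma(a) & \text{if $a$ is reducible}.
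\end{array}
\]
We have $\|N\|,\|S\|\le1$ and $\|P\|\le\kappa$. Hence
\[
H=N\sum_{k\ge0}P^k,\qquad K=S\sum_{k\ge0}P^k
\]
are bounded. Intuitively, $Ha$ is the result of running $\sigma$ from $a$, and $Ka$ counts how often each step is taken on average.

\begin{lem}\label{lem:ops}\leavevmode
\begin{enumerate}
\item $Ha$ is the limit of the sequence from $[1a]$ that follows $\sigma$. In particular $Ha\ge0$, and $Ha=a$ if $a$ is normal.
\item $\partial K=1-H$.
\item $H\partial y=0$ for every $\sigma$-flow $y$.
\end{enumerate}
\end{lem}

\begin{proof}
After $k$ steps of $\sigma$, the normal part is $N\sum_{j\le k}P^ja$. This gives~(1). By definition $\partial S=1-N-P$. Multiplying on the right by $\sum_kP^k$ gives~(2). Finally, $HN=N$ and $HP=H-N$, so $H\partial S=0$, which gives~(3).
\end{proof}

\subsection{Invariance of the result}

The equation $H\partial=0$ says that every step preserves the result computed by $\sigma$.

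\begin{prop}[Invariance and uniqueness]\label{prop:inv}\leavevmode
\begin{enumerate}
\item If $H\partial=0$, then \UN\ holds, and $Ha$ is the greatest element of $\Lim(a)$.
\item If $|Ha|=1$ for all $a$, then \UN\ is equivalent to $H\partial=0$.
\item If $\|\tgt(e)\|\le\kappa\,\omega(\src(e))$ for all steps $e$, then \ULD\ is equivalent to $H\partial=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\m_0=[1a]\redd\m_1\redd\cdots$. Each difference $\overline\m_k-\overline\m_{k+1}$ is the boundary of a finite flow, so $H\overline\m_k=Ha$ for all $k$. By Lemma~\ref{lem:ops}(1), $\nf(\m_k)\le H\overline\m_k=Ha$, and $Ha$ is itself a limit.

(2) One direction is (1). For the other, let $e$ be a step with source $a$. Both $Ha$ and $H\,\tgt(e)$ belong to $\Lim(a)$. The second is the limit of the sequence that takes $e$ and then follows $\sigma$. Both have mass $1$, so both equal the greatest element of $\Lim(a)$. Hence $H\partial e=0$.

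(3) Under \ULD, the same two limits are equal. Conversely, assume $H\partial=0$ and take any sequence from $[1a]$. The reducible part $(1-N)\overline\m_k$ has norm at most $\kappa^k\omega(a)$. Therefore
\[
\|Ha-\nf(\m_k)\|=\|H(1-N)\overline\m_k\|\le\|H\|\,\kappa^k\omega(a),
\]
and the limit of the sequence is $Ha$.
\end{proof}

The next condition does not mention limits.

\begin{thm}[Cycle criterion]\label{thm:criterion}
We have $H\partial=0$ if and only if there is $\eta<1$ such that, for every step $e$, there are a $\sigma$-flow $y$ and a cycle $z$ with
\[
\|e-y-z\|\le\eta\,\|e\|.
\]
\end{thm}

\begin{proof}
Assume the condition. The bounded operator $H\partial$ vanishes on $\sigma$-flows and on cycles. Hence, for every step $e$,
\[
\|H\partial e\|=\|H\partial(e-y-z)\|\le\eta\,\|H\partial\|\,\|e\|.
\]
Thus $\|H\partial\|\le\eta\|H\partial\|$, and $H\partial=0$.

Conversely, let $y=K\partial e$ and $z=e-y$. By Lemma~\ref{lem:ops}(2), $\partial z=H\partial e=0$. So the condition holds with $\eta=0$.
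\end{proof}

In Example~\ref{ex:newman}, the boundaries of the two steps are linearly independent. The only cycle is $0$, and the criterion fails, as it should.

\section{Finite Certificates}\label{sec:cert}

Theorem~\ref{thm:criterion} involves infinitely many steps, and its proof uses infinite flows. We now remove both infinities. Throughout this section, $\Sys$ is a PVAS and $\Core$ is an unbalanced core. We let $\sigma$ be the strategy that applies the first applicable rule of~$\Core$.

\subsection{Exponential weights}

For $R\in(0,\infty)^n$ and $m\in\N^n$, write $R^m=\prod_iR_i^{m_i}$.

\begin{lem}\label{lem:weight}
One can compute positive rationals $w_q$ and $R_i$ such that the weight $\omega(q,m)=w_qR^m$ satisfies $\|\beta_\rho\|<\omega(\ell_\rho)$ for all $\rho\in\Core$. The strategy $\sigma$ is contracting for $\omega$, with computable rational constants $\kappa$ and $\lambda$.
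\end{lem}

\begin{proof}
Gordan's theorem~\cite{Sch86} states that, for finitely many vectors, either some non-trivial non-negative combination is zero, or some linear form is negative on all of them. So there is $\theta$ with $\theta\cdot d_\rho<0$ for all $\rho\in\Core$. For $\omega(a)=\exp(\varepsilon\,\theta\cdot a)$ we have
\[
\|\beta_\rho\|/\omega(\ell_\rho)=1+\varepsilon\,\theta\cdot d_\rho+O(\varepsilon^2),
\]
which is less than $1$ for small $\varepsilon>0$. These strict inequalities survive a small perturbation. Rational $w_q,R_i$ therefore exist, and can be found by search.

The ratio $\|\tgt(\rho,c)\|/\omega(\src(\rho,c))$ does not depend on $c$. We take for $\kappa$ its maximum over $\Core$, and for $\lambda$ its maximum over $\Rules$.
\end{proof}

We fix this weight. Flows can be translated, by $(\rho,c)+c'=(\rho,c+c')$. Translation by $c'$ commutes with $\partial$ and multiplies norms by $R^{c'}$.

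\subsection{Approximation of cycles}

Encode a flow $z$ by the power series $z_\rho(x)=\sum_cz(\rho,c)\,x^c$ in the variables $x_1,\dots,x_n$, one series for each rule. Encode a function on $A$ in the same way, with one series for each control state. Then
\[
\partial z=\sum_{\rho\in\Rules}z_\rho\,g_\rho,
\qquad\text{where } g_\rho=\ell_\rho-\beta_\rho\in\Q[x]^Q .
\]
So a cycle is a linear relation between the polynomial vectors $g_\rho$, with power series as coefficients. We use two classical results. We write $\mathcal O$ for the sheaf of holomorphic functions on $\C^n$.
\begin{itemize}
\item \emph{Flatness}~\cite{Ser56}. For each $p\in\C^n$, the ring of germs $\mathcal O_p$ is flat over $\C[x]$.
\item \emph{Oka's coherence theorem and Cartan's Theorem B}~\cite[Ch.~VII]{Hor90}. The kernel of a morphism $\mathcal O^k\to\mathcal O^l$ is coherent, and every coherent sheaf $\mathcal F$ on an open polydisc $U$ has $H^1(U,\mathcal F)=0$.
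\end{itemize}

\begin{lem}[Main Lemma]\label{lem:dense}
Let $R'_i>R_i$ for all $i$. Let $z$ be a cycle that has finite norm for the weight $\omega'(q,m)=w_qR'^{\,m}$. Then $z$ is a limit, in the norm given by $\omega$, of finitely supported cycles with rational coefficients.
\end{lem}

\begin{proof}
Let $G$ be the matrix with columns $g_\rho$. Since $\Q[x]$ is Noetherian, there is a polynomial matrix $Z$ that makes the sequence
\[
\Q[x]^k\xrightarrow{\;Z\;}\Q[x]^{\Rules}\xrightarrow{\;G\;}\Q[x]^Q
\]
exact. The ring $\C[x]$ is free over $\Q[x]$, so each $\mathcal O_p$ is flat over $\Q[x]$. Hence the sequence of sheaves $\mathcal O^k\to\mathcal O^{\Rules}\to\mathcal O^Q$ is exact as well.

Let $U$ be the open polydisc $\{|x_i|<R'_i\}$. The series $z_\rho$ converge on $U$ and satisfy $Gz=0$. So $z$ is a section over $U$ of the image sheaf of $Z$. As $H^1(U,\ker Z)=0$, there is $u\in\mathcal O(U)^k$ with $z=Zu$. Both $z$ and $Z$ have real coefficients, so we may replace the Taylor coefficients of $u$ by their real parts.

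The point $R$ lies in $U$, so the Taylor series of $u$ converge absolutely at $R$. Thus $u$ is a limit of rational polynomial vectors $u'$ in the norm $\sum_c|u_c|R^c$. Multiplication by a fixed polynomial is continuous in this norm, so $Zu'$ tends to $z$. Each $Zu'$ is a finitely supported rational cycle.
\end{proof}

\subsection{Soundness and completeness}

Let $L\ge1$ bound all counter values in the left-hand sides of the rules. Whether a rule applies does not depend on the exact value of a counter that is at least~$L$.

\begin{defi}[Certificate]\label{def:cert}
A \emph{certificate} consists of a number $B\in\N$ and, for each step $e=(\rho,c)$ with $c\in\{0,\dots,B\}^n$, two finitely supported rational flows $y_e$ and $z_e$ such that:
\begin{enumerate}
\item $z_e$ is a cycle;
\item $y_e$ is a $\sigma$-flow, and whenever $c_i=B$, the source of every step in its support has $i$-th counter at least $L$;
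\item $\|e-y_e-z_e\|<\|e\|$.
\end{enumerate}
\end{defi}

Checking a certificate is a finite computation with rational numbers.

\begin{thm}[Characterization]\label{thm:cert}
We have $H\partial=0$ if and only if there is a certificate.
\end{thm}

\begin{proof}
\emph{Soundness.} Let $\eta<1$ be the largest of the finitely many ratios $\|e-y_e-z_e\|/\|e\|$. Every step can be written as $e+c'$, where $e=(\rho,c)$ has $c\in\{0,\dots,B\}^n$ and $c'$ is supported on $\{i\mid c_i=B\}$.

By condition~(2), translating by $c'$ does not change the set of rules that apply to a source of $y_e$. Hence the translate of $y_e$ is again a $\sigma$-flow. The translate of $z_e$ is a cycle, and both sides of~(3) are multiplied by $R^{c'}$. So Theorem~\ref{thm:criterion} applies, and $H\partial=0$.

\emph{Completeness.} Assume $H\partial=0$. Choose $T\ge1$ such that
\[
\frac{\kappa^T(1+\lambda)}{1-\kappa}<\frac12 ,
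\]
and put $B=TL$. For $e=(\rho,c)$ with $c\in\{0,\dots,B\}^n$, define
\[
y_e=S\sum_{k<T}P^k\,\partial e .
\]
This is a finitely supported rational $\sigma$-flow, and $\|K\partial e-y_e\|<\frac12\|e\|$ by the choice of $T$.

Suppose $c_i=B$. Every element in the support of $\partial e$ has $i$-th counter at least $B$, and one step lowers a counter by at most $L$. So every source of $y_e$ has $i$-th counter at least $B-(T-1)L=L$. This is condition~(2).

The flow $z=e-K\partial e$ is a cycle, because $\partial z=H\partial e=0$. The inequalities of Lemma~\ref{lem:weight} are strict, so they still hold when every $R_i$ is replaced by a slightly larger $R_i'$. The strategy $\sigma$ is then also contracting for $\omega'$. The series that defines $K\partial e$ does not depend on the weight, so $z$ has finite norm for $\omega'$.

By Lemma~\ref{lem:dense}, there is a finitely supported rational cycle $z_e$ with $\|z-z_e\|<\frac12\|e\|$. Finally,
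\[
e-y_e-z_e=(K\partial e-y_e)+(z-z_e)
\]
has norm less than $\|e\|$.
\end{proof}

\begin{exa}[Two biased walks]
Take one control state, one counter, and the rules $1\to\{0^{2/3},2^{1/3}\}$ and $1\to\{0^{3/4},2^{1/4}\}$. Then
\[
g_1=\tfrac13(x-1)(2-x),\qquad g_2=\tfrac14(x-1)(3-x).
\]
We can take $R=3/2$, and $\sigma$ always uses the first rule. Let $e_j$ be the step that applies rule $j$ to the element $1$. Multiplication by $x$ denotes translation. Put
\[
y=\tfrac38(3-x)\,e_1,\qquad z=(1-\tfrac x2)\,e_2-y .
\]
Then $\partial z=0$, and $e_2-y-z=\frac x2e_2$ has norm $\frac34\|e_2\|$. Together with $y_{e_1}=e_1$ and $z_{e_1}=0$, this is a certificate with $B=0$. The remainder cannot be avoided. No finite $y$ and $z$ make it zero, because $g_1$ does not divide $g_2$.
\end{exa}

\section{Deciding Uniqueness}\label{sec:decide}

\subsection{Systems with drift}

\begin{thm}[Decidability]\label{thm:main}\leavevmode
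\begin{enumerate}
\item It is decidable whether a given unbalanced PVAS satisfies \ULD.
\item There is an algorithm which, given a PVAS and an unbalanced core that is \AST, decides whether the PVAS satisfies \UN.
\end{enumerate}
\end{thm}

\begin{proof}
In case~(1), take $\Core=\Rules$. In both cases, Proposition~\ref{prop:inv} reduces the question to whether $H\partial=0$. We run two searches in parallel.

The first enumerates candidate certificates and checks them. By Theorem~\ref{thm:cert}, it succeeds exactly when $H\partial=0$.

The second enumerates steps $e$ and integers $T$, and tests whether
\[
\Big\|N\sum_{k<T}P^k\,\partial e\Big\|>\frac{\kappa^T(1+\lambda)}{1-\kappa}\,\|e\| .
\]
The vector on the left differs from $H\partial e$ by at most the right-hand side, which tends to $0$. So this search succeeds exactly when $H\partial\ne0$.
\end{proof}

In~(2), the rules outside the core are unconstrained. They may have zero drift, or allow divergence. The hypothesis on the core holds if the form $\theta$ of Lemma~\ref{lem:weight} can be chosen with non-negative coefficients on the counters. The weight $\exp(\varepsilon\,\theta\cdot a)$ is then bounded away from zero, so the reducible mass of every sequence of core steps decays geometrically.

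\subsection{Random Descent}

\begin{thm}\label{thm:RD}
It is decidable whether an arbitrary PVAS satisfies $\nf$-RD.
\end{thm}

\begin{proof}
Let $\Sys^+$ be $\Sys$ with one more counter, the \emph{clock}. No rule requires it, and every outcome of every rule adds $1$ to it. Then $\Sys^+$ is unbalanced.

Erasing the clock maps the rewrite sequences of $\Sys^+$ from $[1(a,j)]$ onto the rewrite sequences $\m_0\redd\m_1\redd\cdots$ of $\Sys$ from $[1a]$. The limit of the former gives the normal form $(u,j+k)$ the probability
\[
\nf(\m_k)(u)-\nf(\m_{k-1})(u),
\]
where $\nf(\m_{-1})=0$. So this limit determines the sequence of the $\nf(\m_k)$, and is determined by it. Hence $\Sys$ satisfies $\nf$-RD if and only if $\Sys^+$ satisfies \ULD. Apply Theorem~\ref{thm:main}(1).
\end{proof}

\subsection{Equality of results}

Once results are well defined, they can be compared exactly, although they may have infinite support and irrational values.

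\begin{cor}
Given an unbalanced PVAS that satisfies \ULD, and two elements $a$ and $b$, it is decidable whether $a$ and $b$ have the same limit.
\end{cor}

\begin{proof}
Add a new control state $s$ with the rules $(s,0)\to\{a^1\}$ and $(s,0)\to\{b^1\}$. No rule enters $s$, so the system stays unbalanced. It satisfies \ULD\ if and only if $H(a+c)=H(b+c)$ for all $c$, where $H$ refers to the original system.

This condition is equivalent to $Ha=Hb$. Indeed, if $Ha=Hb$, then $a-b=\partial K(a-b)$ by Lemma~\ref{lem:ops}(2). Translating by $c$ shows that $(a+c)-(b+c)$ is the boundary of a flow, and $H\partial=0$. Now apply Theorem~\ref{thm:main}(1).
\end{proof}

\subsection{Conservative systems}

Population protocols often have zero drift, but they conserve the number of agents. For them a dimension count replaces the contraction argument.

Call a PVAS \emph{conservative} if there are integers $k_q\ge0$ and $v_i>0$ such that the degree $\deg(q,m)=k_q+\sum_iv_im_i$ is preserved by every outcome of every rule. Grade $F=\R[x]^Q$ by this degree. Let $J$ be the submodule generated by the $g_\rho$, and $J_0$ the submodule generated by the $\ell_\rho$.

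\begin{prop}\label{prop:cons}
Let $\Sys$ be a conservative PVAS in which every element has a limit of mass $1$. Then $\Sys$ satisfies \UN\ if and only if $F/J$ and $F/J_0$ have the same Hilbert series. This is decidable.
\end{prop}

\begin{proof}
For each $a$, choose a sequence from $[1a]$ whose limit $h(a)$ has mass $1$, and extend $h$ linearly. The vectors $\overline\m_k$ of this sequence converge to $h(a)$. They lie in one finite-dimensional graded piece of $F$, and are congruent to $a$ modulo $J$. So $a-h(a)\in J$. If $Y$ is the span of the normal forms, it follows that $F=Y+J$.

Suppose $Y\cap J=0$. Then $h$ is the projection onto $Y$ along $J$. Every sequence from $[1a]$ satisfies $\nf(\m_k)\le h(\overline\m_k)=h(a)$, so \UN\ holds.

Conversely, under \UN\ each element has only one limit of mass $1$. Hence $h(\src(e))=h(\tgt(e))$ for all steps $e$. So $h$ vanishes on $J$ and is the identity on $Y$, which gives $Y\cap J=0$.

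Since $Y\cong F/J_0$ as graded spaces, $Y\cap J=0$ holds exactly when the two Hilbert series agree. These series are rational functions, computable from Gr\"obner bases over $\Q$~\cite[Ch.~15]{Eis95}.
\end{proof}

\begin{exa}[Voting]
In the rules $xy\to\{(x^2)^{1/2},(y^2)^{1/2}\}$ and $x^2y\to\{(x^3)^{2/3},(y^3)^{1/3}\}$, a group adopts the opinion of a random member. Their polynomials are $-\frac12(x-y)^2$ and $-\frac13(x-y)^2(2x+y)$. So $F/J$ has dimension $2$ in each positive degree, matching the normal forms $x^k$ and $y^k$. The distribution of the outcome does not depend on the scheduler.
\end{exa}

\section{Undecidable Properties}\label{sec:undec}

Theorems~\ref{thm:main}(1) and~\ref{thm:RD} observe the whole distribution and require it to be equal for all sequences. Weakening either point destroys decidability.

\begin{thm}\label{thm:undec}
Each of \SN, \UN\ and $|\nf|$-RD is undecidable for unbalanced PVAS of dimension $3$.
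\end{thm}

\begin{proof}
Let $M$ be a deterministic two-counter machine with initial location $1$ and a location $\mathsf{halt}$. It is undecidable whether $M$ halts from some initial counter values. This follows from~\cite{Min67}, since a machine can begin by emptying its counters.

\emph{The simulation.} We use the two counters of $M$ and a clock, to which every rule adds $1$. All systems below are therefore unbalanced. The control states are $\mathsf{start}$, the pairs $(i,s)$ of a location and a sign $s\in\{+,-\}$, and some auxiliary states.
\begin{itemize}
\item The state $\mathsf{start}$ has two rules, leading to $(1,+)$ and to $(1,-)$.
\item Suppose $i$ is ``increment $x$ and go to $j$''. Then $(i,s)$ moves to an auxiliary state, whose rule increments $x$ and moves to $(j,s)$.
\item Suppose $i$ is ``if $x=0$ go to $j$, else decrement $x$ and go to $j'$''. Then $(i,s)$ moves to one of three auxiliary states, each with probability $1/3$. The rule of the first moves to $(j,s)$. The rule of the second requires $x\ge1$, keeps $x$, and moves to $(j,-s)$. The rule of the third requires $x\ge1$, decrements $x$, and moves to $(j',s)$.
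\end{itemize}
Only the elements in state $\mathsf{start}$ have more than one step. Each of them has two rewrite sequences, which are exchanged by flipping all signs.

Consider the sequence that begins with sign $+$. Let $f_k(i,m)$ be the probability that step $2k+1$ enters $(i,+)$ with machine counters $m$, minus the same probability for $(i,-)$. We claim that $f_k$ is a positive multiple of the indicator of the $k$-th configuration of $M$, and is zero if $M$ has halted earlier.

This follows by induction on $k$, since $f_{k+1}$ depends linearly on $f_k$. The case of an increment is immediate. At a test with $x=0$, only the first branch continues. At a test with $x\ge1$, the first two branches cancel and the third remains.

Thus, if $M$ diverges, the signs $+$ and $-$ are equally likely at $\mathsf{halt}$, at every time and for all counter values. If $M$ halts, then $(\mathsf{halt},+)$ is strictly more likely than $(\mathsf{halt},-)$.

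\emph{\SN\ and $|\nf|$-RD.} Add a looping rule to $(\mathsf{halt},-)$. The normal forms are the elements in state $(\mathsf{halt},+)$ and the blocked auxiliary elements. By symmetry, the two sequences give the blocked elements the same total mass at every time.

If $M$ diverges, they also give $(\mathsf{halt},+)$ the same mass at every time. If $M$ halts, their limits have different masses. So each of \SN\ and $|\nf|$-RD holds if and only if $M$ diverges from all initial values.

\emph{\UN.} Return to the simulation. Add a state $\mathsf{sink}$ with a looping rule, and an unconditional rule from each auxiliary state to $\mathsf{sink}$. The normal forms are now exactly the halting elements.

A run that enters $\mathsf{sink}$ contributes nothing to the limit. So every element outside $\mathsf{start}$ has a greatest limit, obtained by avoiding $\mathsf{sink}$ whenever possible. For an element in state $\mathsf{start}$, let $\gamma^+$ and $\gamma^-$ be the greatest limits of its two successors. By symmetry they have the same mass. Hence this element has a greatest limit if and only if $\gamma^+=\gamma^-$, that is, if and only if $M$ diverges from the given counter values.
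\end{proof}

\begin{rem}[One step against all steps]\label{rem:single}
In the last system, list the rules leading to $\mathsf{sink}$ last, and let $\sigma$ apply the first applicable rule. For the step $e$ from $\mathsf{start}$ that $\sigma$ does not choose, $H\partial e=\pm(\gamma^+-\gamma^-)$. So it is undecidable whether $H\partial e=0$ for a given step $e$. By the proof of Theorem~\ref{thm:main}, it is decidable whether this holds for all $e$.
\end{rem}

\section{Conclusions}

We have shown that uniqueness of the result can be decided for a class of infinite-state probabilistic rewrite systems with any number of counters. It is witnessed by a finite local test. For the properties of~\cite{DM18,Fag22} the picture is as follows.
\begin{center}
\begin{tabular}{ll}
$\nf$-RD & decidable for all PVAS\\
\ULD & decidable for unbalanced PVAS\\
\UN & decidable for \AST\ PVAS that are unbalanced or conservative\\
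\UN, \SN, $|\nf|$-RD & undecidable, even for unbalanced PVAS
\end{tabular}
\end{center}

\paragraph{Further and future work.}
The main open case is that of balanced systems with unbounded counters. For a fair random walk no exponential weight contracts. The relevant power series need not converge beyond the polydisc on which we must approximate them, and Lemma~\ref{lem:dense} does not apply. A bound on the size of certificates would turn Theorem~\ref{thm:main} into a complexity result.

The cycle criterion is sound for every PARS with a contracting strategy, including systems on words and terms. Its finite completeness, however, uses the commutativity of contexts. For words, deciding \ULD\ includes deciding the equivalence of probabilistic context-free grammars~\cite{FJKW14}, for which we know of no algorithm.

\end{document}
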